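\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\te}{\theta}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\db}{\bar d}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\begin{center}
{\LARGE Noncommutative $\Phi^4$ Theory at All Loops}
\vskip 4mm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{Abstract}
\end{center}

We consider the massive noncommutative $\Phi^4$ theory in four Euclidean
dimensions for an arbitrary $\te\neq0$, including the degenerate case
$\te_{0i}=0$. First we resum the nonplanar tadpole, which leaves the action
unchanged, and bound all diagrams of the resulting expansion. Then we prove
that the connected correlation functions have a limit at every order when the
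cut-off is removed, with no infrared regulator. Only mass, wave function and
coupling counter-terms are needed. The last two do not depend on $\te$, and
$\te$ is not renormalized. The term of order $n$ is $O(\lambda^{n/2})$ up to
logarithms of the coupling $\lambda$. The same proof shows that the
translation-invariant $1/|\te p|^2$ model is renormalizable to all orders on
the degenerate Moyal space.

\tableofcontents

\section{Generalities}
\subsection{Introduction}

Field theories on the Moyal space describe D-branes in a constant $B$-field
at low energies \cite{SW}. They are also among the simplest nonlocal theories
whose renormalization can be examined in detail. The case of most physical
interest is that of commuting time, $\te_{0i}=0$, because with the standard
Feynman rules space-time noncommutativity conflicts with unitarity \cite{GM}.
In four dimensions this forces $\te$ to be degenerate, of rank two.

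The Feynman rules of the $\Phi^4$ theory were analysed in \cite{Filk}, and its
UV/IR mixing was found in \cite{MRS}. Two loop calculations were done in
\cite{ABK} and by Micu and Sheikh-Jabbari \cite{MS}. The latter showed that,
to this order, the ultraviolet divergences of the two and four point functions
cancel against $\te$-independent counter-terms, and they conjectured that
$\te$ is not renormalized at any order. In their calculation the region of
small loop momenta is controlled by keeping the cut-off finite. This is a real
restriction. A loop with $j$ nonplanar tadpole insertions contains
$\int d^4k\,|\te k|^{-2j}$. This diverges at $\te k=0$ for $j\ge2$ if $\te$
has rank four, and already for $j=1$, that is at two loops, if it has rank
two. Such obstructions are discussed in \cite{CR} and, for $\te_{0i}=0$, in
\cite{GGR}.

One way out is to change the action. A harmonic potential makes the theory
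renormalizable to all orders \cite{GW}. On the degenerate Moyal space the same
is true after adding a further nonlocal term \cite{GV}. Both models break
translation invariance. Gurau, Magnen, Rivasseau and Tanasa \cite{GMRT}
obtained a translation-invariant model, renormalizable to all orders, by adding
a term $a/(\te^2p^2)$ with a new constant $a$. They take $\te$ nondegenerate,
so that the new term is singular at a single point and decays at large
momentum. For rank two the corresponding term is singular on a whole plane,
which extends to arbitrarily large momenta.

The other way is to keep the action and reorganize the expansion. Griguolo and
Pietroni \cite{GP1,GP2} treated the ultraviolet limit to all orders by flow
equations, in the presence of an infrared cut-off. For the infrared they
proposed to resum the nonplanar tadpole, and they computed the next-to-leading
self-energy in this scheme. We are not aware of a proof, for any $\te$, that
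the resummed expansion is finite at all orders or that its higher terms are
small. Nor are we aware of an all-order result for a translation-invariant
$\Phi^4$ model with $\te_{0i}=0$.

In this work we prove these statements for every $\te\ne0$. With the
resummation of \cite{GP1}, the action considered in \cite{MS} has finite
connected correlation functions at all orders. The coupling and wave function
counter-terms can be chosen once for all $\te$, and the order in $\lambda$ of
the $n$-th term tends to infinity with $n$. The same argument extends the
theorem of \cite{GMRT} to degenerate $\te$.

Several of our tools are known. We use the phase rule of \cite{Filk}, the
skeleton expansion \cite{Dyson}, multiscale power counting \cite{Riv}, and
integration by parts in oscillating integrals as in \cite{GMRT}. Comparing two
cut-offs through the effective action at a lower scale goes back to
\cite{Pol}. What we add is a splitting of the full propagator into a smooth
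planar part and a remainder which is small on average. Nothing has to be known
about the derivatives of the remainder, and this is what allows us to handle
the singular plane. We also have to treat separately the exceptional momenta
at which the phases do not regulate the four point function.

The paper is arranged as follows. Section \ref{model} defines the expansion
and states the result. Section \ref{efac} sets up the effective action and the
power counting. In section \ref{bounds} we show that every order grows at most
like a power of the logarithm of the cut-off, and in section \ref{ren} we turn
this into convergence. We end with some remarks. Two elementary calculations
are left to the appendices.

\subsection{The star product and the action}

Let $\te\neq0$ be a real antisymmetric $4\times4$ matrix and write
$p\te q=p_\mu\te^{\mu\nu}q_\nu$. The star product of $N$ plane waves is their
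ordinary product times $e^{-i\varphi}$, where
\begin{equation}\label{phase}
\varphi(p_1,\dots,p_N)=\tfrac12\sum_{i<j}p_i\te p_j .
\end{equation}
When $\sum p_i=0$ this depends only on the cyclic order of the momenta. The
positive eigenvalues of $\te^T\te$ have even multiplicity. Hence there is a
two-plane, with orthogonal projection $q\mapsto q_\perp$, such that
\begin{equation}\label{plane}
|\te q|\ge c\,|q_\perp|,\qquad c>0 .
\end{equation}
We will not need more than this about the rank.

We choose units in which the mass is $1$, and put $\jp k=(1+k^2)^{1/2}$ and
$\db k=d^4k/(2\pi)^4$. Let $\chi$ be smooth, radial and nonincreasing, equal
to $1$ for $|k|\le1$ and to $0$ for $|k|\ge2$. Put $\chi_\La(k)=\chi(k/\La)$.
The action with cut-off $\La\ge2$ is
\begin{equation}\label{action}
S=\frac12\int\db p\;\Phi(-p)\Big[\frac{\jp p^2}{\chi_\La(p)}+\delta m^2+zp^2\Big]\Phi(p)
+\frac{\lambda_0}{4!}\int d^4x\;\Phi\star\Phi\star\Phi\star\Phi .
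\end{equation}
Its propagator is $D=\chi_\La/\jp p^2$. Its vertex is $\lambda_0V$, where
$V(p_1,\dots,p_4)$ is the average of $e^{-i\varphi}$ over the six cyclic
orders of the legs. The function $V$ is real.

\paragraph{Notation} We write $A\lesssim B$ if $A\le KB$, and $A\preceq B$ if
$A\le K(\log2\La)^KB$, for some constant $K$. Constants may depend on $\te$,
on $\chi$, on the order of perturbation theory and on the numbers of legs and
derivatives. They never depend on momenta, on cut-offs, or on the parameters
$a$ and $R$ introduced below. We let $X_N$ be the space of $(p_1,\dots,p_N)$
with $\sum p_i=0$, and $B_R$ the set where all $|p_i|\le R$. The number $N$ is
always even.

\section{The resummed noncommutative $\Phi^4$ theory}\label{model}
\subsection{Feynman rules}

Since $V(p,-p,k,-k)=\frac13(2+\cos k\te p)$, the nonplanar tadpole is
$\lambda\tau_\La$, and its leading singularity is $\lambda w_\La$, where
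\begin{equation}
\tau_\La(p)=\frac16\int\db k\;\frac{\chi_\La(k)\,e^{ik\te p}}{\jp k^2},\qquad
w_\La(p)=\frac16\int\db k\;\frac{\chi_\La(k)\,e^{ik\te p}}{k^2}.
\end{equation}
In Appendix \ref{tad} we show that
\begin{equation}\label{w}
\min(\La^2,|\te p|^{-2})\lesssim w_\La\lesssim\min(\La^2,|\te p|^{-2}),\qquad
|\tau_\La-w_\La|\preceq1,
\end{equation}
and that $w_\La\to1/(24\pi^2|\te p|^2)$ as $\La\to\infty$.

Let $0<a\le1$ and $s\in\{0,1\}$, and let $g$ be a formal parameter which
counts the order. We use the following rules:
\begin{equation}\label{rules}
\begin{array}{ll}
\text{line:}& C_\La=\chi_\La\big/\big(\jp p^2+a\chi_\La w_\La\big),\\[2pt]
\text{two-leg vertex:}& \delta m^2+zp^2-s\,g\,w_\La,\\[2pt]
\text{four-leg vertex:}& \lambda_0V .
\end{array}
\end{equation}
Here $\lambda_0$, $z$ and $\delta m^2$ are power series in $g$ without
constant term. For any series $f$ we denote by $f_n$ the coefficient of $g^n$,
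and we abbreviate $(\lambda_0)_n$ to $\lambda_n$ for $n\geq1$.

These rules cover two theories. If $s=1$ and we put $g=a=\lambda$ at the end,
the term $\lambda w_\La$ has only been added and subtracted. The action is
then exactly (\ref{action}) at every finite $\La$, and we have the resummed
expansion of \cite{GP1}. If $s=0$ we have the model of \cite{GMRT} for general
$\te$, with the regularized additional term $aw_\La$.

Two weights will appear throughout,
\begin{equation}
\eta(k)=\frac1{1+\jp k^2|\te k|^2},\qquad \omega(k)=\jp k^{-2}+\eta(k)\le2 .
\end{equation}
From (\ref{w}) we get $aw_\La C_\La\le w_\La/(\jp k^2+w_\La)\lesssim\eta$.
Therefore
\begin{equation}\label{C}
C_\La\le\jp k^{-2}\le\omega,\qquad w_\La C_\La\lesssim a^{-1}\eta,\qquad
0\le D-C_\La=aw_\La C_\La D\lesssim\jp k^{-2}\eta .
\end{equation}

\subsection{Statement of the result}

Let $W^{(N)}(\La)$ be the connected $N$-point function of (\ref{rules}), with
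the overall delta function removed. It is a series in $g$ whose coefficients
are functions on $X_N$. Put $e(n)=\lfloor n/2\rfloor$ if $s=1$, and $e(n)=n$
if $s=0$.

\medskip\noindent\textbf{Theorem.} \emph{There are series
$\lambda_0=g+O(g^2)$ and $z$, depending on $\La$ but not on $\te$, $a$ or $s$,
and for each $\te\ne0$, $a$, $s$ there is a series $\delta m^2$, such that the
following holds for all $n$ and $N$.}
\begin{enumerate}
\item \emph{As $\La\to\infty$, $W^{(N)}_n(\La)$ converges as a tempered
distribution, and in $L^q(X_N\cap B_R)$ for all $1\le q<\infty$ and $R\ge1$.
There are $K,\varepsilon>0$ such that}
\begin{equation}\label{rate}
\int_{X_N\cap B_R}\big|W^{(N)}_n(\La)-W^{(N)}_n(\infty)\big|\le K(R/a)^K\La^{-\varepsilon}.
\end{equation}
\item \emph{We have $|\lambda_n|+|z_n|\preceq1$. The coefficient
$\delta m^2_n$ is the sum of a term independent of $\te,a,s$ and a term of
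modulus $\preceq a^{-e(n)}$.}
\item \emph{For the unmodified action, $s=1$ and $g=a=\lambda\in(0,1]$, the
$n$-th term of the expansion obeys}
\begin{equation}\label{small}
\big\|\lambda^nW^{(N)}_n(\infty)\big\|_{L^q(X_N\cap B_R)}\le
K_{q,R}\,\lambda^{\lceil n/2\rceil}\big(\log(2/\lambda)\big)^K .
\end{equation}
\end{enumerate}

Sections \ref{efac}--\ref{ren} and the appendices contain the proof.

\section{The effective action for the resummed theory}\label{efac}
\subsection{$N$-point functions and an auxiliary vertex}

The phases do not regulate a four point diagram in which two legs with
$p_1+p_2=0$ lie on a face of their own. Such momenta form a null set, but they
occur whenever two legs are closed into a loop. To keep track of them we work
for the moment with the vertices
\begin{equation}\label{aux}
b+zp^2-sg\,w_\La\qquad\text{and}\qquad\lambda_0V+\kappa U,\qquad
U=\mathbf 1_{p_1+p_2=0}+\mathbf 1_{p_1+p_3=0}+\mathbf 1_{p_1+p_4=0}.
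\end{equation}
Here $\mathbf 1$ is an indicator function, not a delta function, and $b$ and
$\kappa$ are series without constant term. The vertex $U$ is the analogue of
a double trace coupling in a matrix model. We will see in (\ref{mass}) that at
generic momenta it amounts to a mass counter-term.

We also introduce an infrared cut-off $\nu\in\{0\}\cup[1,\infty)$. With the
convention $\chi_0=0$, put
\begin{equation}
C^\nu=(1-\chi_\nu)C_\La,\qquad D^\nu=(1-\chi_\nu)D .
\end{equation}
Let $L^{(N)}(\nu)$ be the sum of the connected amputated diagrams with lines
$C^\nu$ and vertices (\ref{aux}). The sign is such that a single vertex enters
with a plus. Let $\Ga^{(N)}(\nu)$ be the one-particle irreducible part, and
$\Sigma=\Ga^{(2)}$. All integrands are bounded and compactly supported in the
loop momenta, so these functions are defined at every point of $X_N$. It is
convenient to put
\begin{equation}
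F^{(2)}=C_\La L^{(2)},\qquad F^{(N)}=L^{(N)}\quad(N\ge4).
\end{equation}
The correlation functions are recovered at $\nu=0$:
\begin{equation}\label{W}
W^{(2)}=C_\La(1-F^{(2)}),\qquad W^{(N)}=-F^{(N)}\prod_iC_\La(p_i)\quad(N\ge4).
\end{equation}

For a partition $\pi$ of $\{1,\dots,N\}$ into blocks of even size, let
$X_\pi\subset X_N$ be the subspace on which the momenta of each block add up
to zero. We give it its own Lebesgue measure. For $N=2$ there is only $X_2$.
For $N=4$ there are $X_4$, the subspace $X'=\{p_1+p_2=0\}$, and the two images
of $X'$ under permutations.

\subsection{Skeleton expansion}\label{skel}

Consider a diagram with four-leg vertices only. For a set $A$ of its vertices,
let $N(A)$ be the number of external legs at $A$ plus the number of lines
joining $A$ to the other vertices. A \emph{skeleton} is a one-particle
irreducible diagram with $N(A)\ge4$ for every nonempty proper subset $A$. In
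other words it has no self-energy insertion. Put
\begin{equation}\label{G}
G=\frac{C^\nu}{1+\Sigma C^\nu}.
\end{equation}
We use the standard identities between formal series. The function $\Ga^{(N)}$
is the sum of all skeletons with lines $G$, plus the two-leg vertex if $N=2$.
Next, $L^{(2)}=\Sigma/(1+\Sigma C^\nu)$. Finally, for $N\ge4$, $L^{(N)}$ is a
sum of trees with vertices $\Ga^{(N')}$, $N'\ge4$, lines $G$, and a factor
$(1+\Sigma C^\nu)^{-1}$ on each external leg. A skeleton of order $n$ contains
only the $G_j$ with $j<n$.

Let us see how $U$ enters a skeleton. Take the indicator of one pair of
half-lines at a vertex $v$, and split $v$ into two vertices, one for this pair
and one for the other. If the diagram stays connected, the momentum of the
pair depends on the loop momenta, and the indicator vanishes almost
everywhere. Otherwise the indicator equals $\mathbf 1_{P_I=0}$, where
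$P_I=\sum_{i\in I}p_i$ and $I$ is the set of external legs on one side. The
size of $I$ is even, since all vertices have even degree.

Suppose that one side has no external leg. The set formed by $v$ and the
vertices on that side has $N(A)\le2$, so it contains all the vertices. If it
contained a vertex other than $v$, removing $v$ would give a proper subset
with $N(A)\le2$. Hence the skeleton is the one-vertex tadpole. We conclude:
\begin{itemize}
\item for $N=2$, $U$ contributes only through the constant
$\frac\kappa2\int\db k\,G$;
\item for $N\ge4$, each $U$ gives either zero or a factor $\mathbf 1_{P_I=0}$
with $I$ nonempty and proper.
\end{itemize}
At $\nu=0$, and when no proper partial sum of the $p_i$ vanishes, the rules
(\ref{aux}) therefore give the same functions as the rules (\ref{rules}) with
\begin{equation}\label{mass}
\delta m^2=b+\frac\kappa2\int\db k\;G(k).
\end{equation}

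\subsection{Planar and nonplanar diagrams}

We expand each $V$ into its six cyclic orders. Each indicator in $U$ is given
a cyclic order in which its two legs are adjacent. Since
$\varphi(p,-p,q,-q)=0$, we may attach the factor $e^{-i\varphi}$ to these
vertices as well. Every diagram then has a definite total phase $\varphi$.

Choose a spanning tree $T$. The lines outside $T$ will be called chords, and
their momenta $k_c$ are the loop momenta. By Filk's rule \cite{Filk},
contracting the lines of $T$ while preserving the order of the remaining
half-lines does not change the phase. Applying (\ref{phase}) to the one vertex
which is left gives
\begin{equation}\label{filk}
\varphi=\varphi(p_\sigma)+\sum_ck_c\te P_c+\sum_{c<c'}I_{cc'}\,k_c\te k_{c'} .
\end{equation}
Here $\sigma$ is the cyclic order of the external legs at this vertex, and
$\pm P_c$ is the sum of the external momenta between the two ends of $c$. The
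antisymmetric matrix $I_{cc'}$ is $\pm1$ if the two chords cross and $0$
otherwise.

As in \cite{MS}, a diagram is called \emph{planar} if $\varphi$ does not
depend on the loop momenta. A nonplanar diagram is of the \emph{first kind} if
no chords cross, and of the \emph{second kind} otherwise. The loop momenta of
two trees differ by an invertible integer transformation and a shift by
external momenta. So these notions depend neither on $T$ nor on $\te\neq0$.

The phase is affine in each $k_c$, with linear part $k_c\te Q_c$, where
\begin{equation}
Q_c=P_c+\sum_{c'}I_{cc'}k_{c'}
\end{equation}
does not depend on $k_c$.

\subsection{Power counting}

Put $\psi_0=\chi$ and $\psi_i=\chi_{2^i}-\chi_{2^{i-1}}$ for $i\ge1$. On the
support of $\psi_i$ we have $|k|\le2^{i+1}$ and $\jp k\ge2^{i-1}$. Consider a
skeleton with $N$ legs and at least one line. Let its lines carry functions
with $|f_\ell(k)|\lesssim\jp k^{-2}$, supported in $\nu\le|k|\le2\La$. We
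insert $1=\sum_i\psi_i$ on each line, so that the line $\ell$ gets a scale
$i_\ell$. The number of scale assignments is $\preceq1$, so it is enough to
estimate one of them. Let
\begin{equation}
r=2^{\min_\ell i_\ell},\qquad \max(1,\nu/2)\le r\le4\La .
\end{equation}
Let $T$ be a spanning tree which maximizes the sum of the scales of its lines.
We denote by $\Av$ the average over the product of the balls
$|k_c|\le2^{i_c+1}$, where $c$ runs over the chords of $T$.

\medskip\noindent\emph{Bound I: For all external momenta and all $h\ge0$,}
\[
\int\prod_c\db k_c\;h\prod_\ell|\psi_{i_\ell}f_\ell|\lesssim r^{4-N}\,\Av(h).
\]

Indeed, the left side is $\lesssim\Av(h)\prod_\ell2^{-2i_\ell}\prod_c2^{4i_c}$.
For $j\ge1$ consider the connected components $H$ of the subdiagram formed by
the lines of scale at least $j$. By maximality, $T$ restricts to a spanning
tree of each $H$. If $H$ has $l$ lines and $v$ vertices, it has $l-v+1$ chords
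and $N(H)=4v-2l$ legs. Hence
\begin{equation}
\prod_\ell2^{-2i_\ell}\prod_c2^{4i_c}=\prod_{j\ge1}\prod_H2^{4-N(H)} .
\end{equation}
For $2^j\le r$, $H$ is the whole diagram, and these factors give $r^{4-N}$.
For $2^j>r$, either $H$ misses a vertex, and then $N(H)\ge4$ because the
diagram is a skeleton, or it misses only lines, and then $N(H)\ge N+2\ge4$.
This proves Bound I.

We call a line \emph{smooth} if
$|\partial^\alpha f_\ell|\lesssim\jp k^{-2-|\alpha|}$ for all $\alpha$. Each
derivative of $\psi_{i_\ell}f_\ell$ then gains a factor
$2^{-i_\ell}\le r^{-1}$.

\medskip\noindent\emph{Bound II: Let $c$ be a chord of any spanning tree $T'$,
and suppose that all lines on the loop which $c$ closes in $T'$ are smooth.
Then for every integer $j\geq0$ the amplitude is bounded as in Bound I, with
$h=(1+r^2|\te Q_c|^2)^{-j}$.}

\medskip
To see this, use the loop momenta of $T'$ and the identity
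\begin{equation}
e^{-i\varphi}=(1+r^2|\te Q_c|^2)^{-j}\,(1-r^2\nabla_{k_c}^2)^j\,e^{-i\varphi},
\end{equation}
and integrate by parts in $k_c$. The derivatives act only on the lines of that
loop, and each is compensated by a factor $r$. Then return to the loop momenta
of $T$ and apply Bound I. The indicators in $U$ cause no trouble, since by
section \ref{skel} they are almost everywhere constant in the loop momenta.

\medskip\noindent\emph{Bound III: Let $q$ be a nonzero integer combination of
the loop momenta plus a fixed vector. Then}
\[
\Av\big((1+r^2|\te q|^2)^{-1}\big)\lesssim r^{-3},\qquad
\Av\big(e^{-|\te q|^2/4}\big)\lesssim r^{-2}.
\]

One of the loop momenta in $q$ ranges over a ball of radius at least $r$, so
the distribution of $q_\perp$ has a density $\lesssim r^{-2}$. With
(\ref{plane}) this gives the second estimate. For the first one, the region
$|q_\perp|\le r$ contributes $\lesssim r^{-4}\log2r$, and the rest
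$\lesssim r^{-4}$.

The momentum of any line of a skeleton is such a $q$, because no line is a
bridge. So is $Q_c$, if $c$ crosses another chord. We will use the following
consequences:
\begin{equation}\label{gains}
\begin{array}{ll}
\text{an extra factor $\jp k^{-2}$ on one line}&\text{gains } r^{-2},\\
\text{an extra factor $\eta$ on one line}&\text{gains } r^{-3},\\
\text{a crossed chord whose loop is smooth}&\text{gains } r^{-3}.
\end{array}
\end{equation}
In particular an extra factor $\omega$ gains $r^{-2}$.

\section{Bounds on the effective action}\label{bounds}

We split $b=\bar b+\tilde b$ and define the planar parts of the self-energy
and of the propagator recursively by
\begin{equation}\label{bar}
\bar\Sigma=\bar b+zp^2+(\text{planar two point skeletons with lines }\bar G),
\qquad \bar G=\frac{D^\nu}{1+\bar\Sigma D^\nu}.
\end{equation}
The tadpole with vertex $U$ is included. The series $\bar b$ is fixed by
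requiring $\bar\Sigma(0)=0$ at $\nu=0$. The phase of a planar two point
diagram vanishes. So $\bar b$, $\bar\Sigma$ and $\bar G$ are determined by
$\lambda_0,\kappa,z$ and the cut-offs, with no reference to $\te$, $a$ or $s$,
and $\bar\Sigma$ and $\bar G$ are radial. We put
\begin{equation}
\tilde\Sigma=\Sigma-\bar\Sigma,\qquad \tilde G=G-\bar G .
\end{equation}

In sections \ref{s41}--\ref{s43} we assume that, for all $j\le n$,
\begin{equation}\label{H}
\lambda_1=1,\quad\kappa_1=0,\qquad|\lambda_j|+|\kappa_j|+|z_j|\preceq1,\qquad
|\tilde b_j|\preceq a^{-e(j)},
\end{equation}
and we derive bounds at order $n$ by induction on the order. For $\nu\ge1$ the
exponent $e(n)$ in these bounds is to be read as $n$. In all cases
$e(j)+e(j')\le e(j+j')$, so bounds of this form can be multiplied. In section
\ref{s44} we choose the counter-terms and verify (\ref{H}).

\subsection{The planar part of $\Ga^{(2)}$}\label{s41}

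Indicating the infrared cut-off by a superscript where necessary, we claim
\begin{align}
|\partial^\alpha\bar\Sigma_n|&\preceq(\jp k+\nu)^{2-|\alpha|},&
|\partial^\alpha\bar G_n|&\preceq\jp k^{-2-|\alpha|},\label{sym}\\
|\bar\Sigma^\nu_n-\bar\Sigma^0_n|&\preceq\nu^2,&
|\bar G^\nu_n-\bar G^0_n|&\preceq\nu^2\jp k^{-4}.\label{nudiff}
\end{align}
For $n=0$ this is clear, since $\bar\Sigma_0=0$ and $\bar G_0=D^\nu$. Assume it
below order $n$.

In the difference $\bar\Sigma_n^\nu-\bar\Sigma_n^0$ the two-leg vertices
cancel. Replace the lines of each skeleton one at a time. Every resulting term
has one line with an extra factor $\nu^2\jp k^{-2}$, and is
$\preceq r^2\cdot\nu^2r^{-2}$. This proves the first half of (\ref{nudiff}),
and in particular $|\bar\Sigma_n(0)|\preceq\nu^2$.

Now let $|\alpha|\ge2$. The external momentum $p$ flows along a path in $T$.
If the path is empty the diagram is constant. Otherwise let $j$ be the lowest
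scale on the path. Removing a line of the path with this scale cuts $T$ in
two. By maximality of $T$, all lines across this cut have scale at most $j$.
Together they carry the momentum $p$, so the diagram vanishes unless
$2^j\gtrsim\jp p$. Also $2^j\ge r\ge\nu/2$. Each $p$-derivative gains
$2^{-j}$, and Bound I gives
\begin{equation}
r^2\,2^{-|\alpha|j}\le2^{-(|\alpha|-2)j}\lesssim(\jp p+\nu)^{2-|\alpha|}.
\end{equation}
This is the first half of (\ref{sym}) for $|\alpha|\ge2$. For $|\alpha|\leq1$
we integrate from $p=0$, where the gradient vanishes by symmetry.

Finally, expand $\bar G=D^\nu\sum_j(-\bar\Sigma D^\nu)^j$. Since $|k|\ge\nu$ on
the support of $D^\nu$, each coefficient of $\bar\Sigma D^\nu$ has derivatives
$\preceq\jp k^{-|\alpha|}$. This gives the second half of (\ref{sym}). Up to
order $n$, the coefficients of
\begin{equation}
\bar\Sigma^\nu D^\nu-\bar\Sigma^0D^0=(\bar\Sigma^\nu-\bar\Sigma^0)D^\nu+\bar\Sigma^0(D^\nu-D^0)
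\end{equation}
are $\preceq\nu^2\jp k^{-2}$, which gives the second half of (\ref{nudiff}).
Thus the lines $\bar G$ are smooth, with constants $\preceq1$.

\subsection{The remainder of $\Ga^{(2)}$}

Here we claim
\begin{equation}\label{rough}
|C_\La\tilde\Sigma_n|\preceq a^{-e(n)}\omega,\qquad
|\tilde G_n|\preceq a^{-e(n)}\jp k^{-2}\omega .
\end{equation}
For $n=0$ this follows from (\ref{C}). Assume it below order $n$, and insert
$G=\bar G+\tilde G$ in the skeletons. Then $\tilde\Sigma$ is the sum of
$\tilde b-sgw_\La$ and three classes of diagrams.
\begin{enumerate}
\item Skeletons with at least one line $\tilde G$. The factor $\omega$ gains
$r^{-2}$, so they are $\preceq a^{-e(n)}$.
\item Nonplanar skeletons of the second kind with all lines $\bar G$. By
(\ref{gains}) they are $\preceq r^2r^{-3}\le1$.
\item Nonplanar skeletons of the first kind with all lines $\bar G$. Some
chord has $Q_c=\pm p$. By Bound II and (\ref{w}) they are
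$\preceq r^2/(1+r^2|\te p|^2)\lesssim w_\La(p)$.
\end{enumerate}
Hence $|\tilde\Sigma_n|\preceq a^{-e(n)}+w_\La$. By (\ref{C}) this gives the
first half of (\ref{rough}) whenever $e(n)\ge1$. The only other case is $n=1$,
$s=1$, $\nu=0$. There the third class consists of the nonplanar tadpole
$\tau_\La$, and it combines with the two-leg vertex into $\tau_\La-w_\La$. So
$|\tilde\Sigma_1|\preceq1$, as required. This cancellation is the reason for
the exponent $\lfloor n/2\rfloor$.

For the second half, subtract the geometric series for $G$ and $\bar G$. Every
term contains either $C^\nu-D^\nu$, or a factor
\begin{equation}
\Sigma C^\nu-\bar\Sigma D^\nu=\tilde\Sigma C^\nu+\bar\Sigma(C^\nu-D^\nu).
\end{equation}
By (\ref{C}), (\ref{sym}) and what was just shown, either one supplies the
weight $\omega$. The coefficients of order $j$ of the other factors
$\Sigma C^\nu$ and $\bar\Sigma D^\nu$ are $\preceq a^{-e(j)}$. This proves
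(\ref{rough}).

\subsection{$\Ga^{(4)}$ and the higher functions}\label{s43}

We now know that $|G_j|\preceq a^{-e(j)}\jp k^{-2}$. By Bound I,
$|\Ga^{(N)}_n|\preceq a^{-e(n)}$ for $N\ge4$. We also have
$|(\Sigma C^\nu)_j|\preceq a^{-e(j)}$ and
$|C_\La\Sigma_j|\preceq a^{-e(j)}(1+\nu^2)$. The identities of section
\ref{skel} then give, at every point of $X_N$,
\begin{equation}\label{apriori}
|F_n^{(N)}(\nu)|\preceq a^{-e(n)}(1+\nu^2).
\end{equation}

\subsection{The counter-terms}\label{s44}

Fix once and for all a \emph{reference theory}, with some $\te_*\neq0$, $a=1$
and $s=0$. At $\nu=0$ and for each $n\ge1$ we impose in the reference theory
\begin{equation}\label{rc4}
\int_{X_4\cap B_1}V\big(F^{(4)}_n-\delta_{n1}V\big)=0,\qquad
\int_{X'\cap B_1}\big(F^{(4)}_n-\delta_{n1}V\big)=0,
\end{equation}
\begin{equation}\label{rc2}
\int_{|p|\le1}F^{(2)}_n=0,\qquad\int_{|p|\le1}p^2F^{(2)}_n=0 .
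\end{equation}
In any other theory we use the \emph{same} $\lambda_0,\kappa,z$, and we impose
only the first of the conditions (\ref{rc2}), which will fix $\tilde b$.

The counter-terms of order $n$ enter $F^{(4)}_n$ only through
$\lambda_nV+\kappa_nU$. Almost everywhere we have $U=0$ on $X_4$ and $U=1$ on
$X'$. Since $V(0)=1$, the integral of $V^2$ is positive. So (\ref{rc4}) is an
invertible triangular system for $\lambda_n,\kappa_n$, with a matrix
independent of $\La$. For $n=1$ it gives $\lambda_1=1$ and $\kappa_1=0$. For
$n\ge2$ its inhomogeneous terms are bounded by (\ref{apriori}), applied with
the counter-terms of order $n$ set to zero. Hence
$|\lambda_n|+|\kappa_n|\preceq1$.

Next, $\tilde b_n$ and $z_n$ enter $F^{(2)}_n$ only through
$C_\La(\tilde b_n+z_np^2)$. For $|p|\le1$ we have
\begin{equation}\label{gram}
\frac{|\te p|^2}{1+|\te p|^2}\lesssim C_\La\le1 .
\end{equation}
So the Gram matrix of the functions $1$ and $p^2$ with weight $C_\La$ on the
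unit ball has a bounded inverse, uniformly in $\La$ and $a$. Apply
(\ref{apriori}) with $\tilde b_n=z_n=0$. In the reference theory (\ref{rc2})
then gives $|\tilde b_n|+|z_n|\preceq1$. In any other theory, apply
(\ref{apriori}) with $\tilde b_n=0$; the one remaining condition gives
$|\tilde b_n|\preceq a^{-e(n)}$. Thus (\ref{H}), and with it all the bounds of
this section, hold at every order.

The mass counter-term (\ref{mass}) is the sum of
$\bar b+\frac\kappa2\int\bar G$ and $\tilde b+\frac\kappa2\int\tilde G$. The
first does not depend on $\te,a,s$. The coefficients of the second are
$\preceq a^{-e(n)}$, by (\ref{H}), (\ref{rough}) and (\ref{gains}). This
proves part 2 of the theorem.

\section{Renormalization of noncommutative $\Phi^4$ theory}\label{ren}

So far the functions could still grow like powers of $\log\La$. To show that
they converge, we first prove that for large $\nu$ the effective action has
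the form of the bare one, up to a small error. Then we compare two cut-offs.

In sections \ref{s51} and \ref{s52} we assume $R\geq1$ and $NR\le\nu$, and we
work on $X_\pi\cap B_R$. All partial sums of the external momenta then lie
where $C^\nu=0$, so $L^{(N)}=\Ga^{(N)}$. We write $\E$ for any function such
that
\begin{equation}\label{err}
\int_{X_\pi\cap B_R}|\E|\preceq(R/a)^K\nu^{-1}
\end{equation}
for some $K$. Powers of $1/a$ are left implicit in the estimates of single
diagrams. Recall that $r\ge\nu/2$. By (\ref{plane}), $|\te P|^{-1}$ is locally
integrable. Therefore, if $P$ is a partial sum of external momenta which does
not vanish identically on $X_\pi$,
\begin{equation}\label{first}
(1+r^2|\te P|^2)^{-1}=\E .
\end{equation}

\subsection{$\Ga^{(2)}$ at high scales}\label{s51}

We claim that
\begin{equation}\label{loc2}
F_n^{(2)}(\nu)=C_\La\big(\beta_n+\zeta_np^2-s\,\delta_{n1}w_\La\big)+\E,\qquad
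|\beta_n|\preceq a^{-n}\nu^2,\quad|\zeta_n|\preceq1,
\end{equation}
where $\beta_n$ and $\zeta_n$ do not depend on $p$ or $R$, and $\zeta_n$ does
not depend on $\te,a,s$ either.

The planar part is radial, and by (\ref{sym}) its third derivatives are
$\preceq\nu^{-1}$. Hence $\bar\Sigma_n(p)=\bar\Sigma_n(0)+\zeta_np^2+\E$, which
defines $\zeta_n$. The constants $\bar\Sigma_n(0)$ and $\tilde b_n$ go into
$\beta_n$.

Consider the nonplanar skeletons with all lines $\bar G$. Those of the second
kind are $\preceq r^{-1}$. For those of the first kind, Bound II with $j=2$
gives $w_\La(1+r^2|\te p|^2)^{-1}$. After multiplication by $C_\La$ this is an
$\E$, by (\ref{C}) and (\ref{first}).

There remain the skeletons with lines $\tilde G$. We split each such line as
\begin{equation}
\tilde G=\tilde G'+\tilde G'',\qquad
\tilde G'=\tilde G\,\jp k^{-2}/\omega,\qquad\tilde G''=\tilde G\,\eta/\omega .
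\end{equation}
By (\ref{gains}), a diagram with a line $\tilde G''$ is $\preceq r^{-1}$, and
a diagram with two lines $\tilde G'$ is $\preceq r^{-2}$. We are left with
diagrams in which one line $\ell_0$ carries $\tilde G'$ and all the others are
smooth. For these Bound I gives $r^0$. Since $\ell_0$ is not a bridge, there
is a spanning tree $T'$ which does not contain it.

If the diagram is of the second kind, two chords of $T'$ cross, and one of
them is not $\ell_0$. The loop of this chord is smooth, and we gain $r^{-3}$.

Otherwise $\varphi=l\te p$, where $l$ is an integer combination of the loop
momenta of $T'$. Apart from the phase, $p$ appears only in the lines of $T'$,
which are smooth. We set $p=0$ in these lines, including their factors
$\psi_i$. The error is an integral over $t\in[0,1]$ of diagrams with external
momentum $tp$ and one differentiated line, so it is $\preceq|p|/r$. What is
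left is
\begin{equation}
A(p)=\int\prod_c\db k_c\;f(k)\,e^{-il\te p},\qquad
\int\prod_c\db k_c\;|f|\,h\preceq\Av(h),
\end{equation}
with $f$ real and independent of $p$. If $l=0$, this is a constant, and it
goes into $\beta_n$. If $l\neq0$, we use Bound III with $q=l-l'$ at fixed
$k'$:
\begin{equation}
\int d^4p\;e^{-p^2/R^2}|A(p)|^2
=\pi^2R^4\iint f(k)f(k')\,e^{-R^2|\te(l-l')|^2/4}\preceq R^4r^{-2}.
\end{equation}
By the Cauchy--Schwarz inequality $A=\E$. This proves (\ref{loc2}).

\subsection{$\Ga^{(4)}$ and the higher functions at high scales}\label{s52}

For $N\ge6$, Bound I gives $r^{4-N}\lesssim\nu^{-2}$, so
\begin{equation}\label{loc6}
F^{(N)}_n(\nu)=\E\qquad(N\ge6).
\end{equation}
For $N=4$ we claim that, on each $X_\pi$,
\begin{equation}\label{loc4}
F^{(4)}_n(\nu)=\hat\lambda_nV+\hat\kappa_nU+\E,
\end{equation}
with numbers $\hat\lambda_n$ and $\hat\kappa_n$ which depend only on $\nu$ and
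$\La$. By symmetry it is enough to consider $X_4$ and $X'$.

A skeleton with a line $\tilde G$ is $\preceq r^{-2}$, so we may take all
lines equal to $\bar G$. A skeleton of the second kind is then
$\preceq r^{-3}$. One of the first kind is an $\E$ by Bound II and
(\ref{first}), unless all its $P_c$ vanish identically on $X_\pi$. In all the
remaining skeletons the phase on $X_\pi$ is $\varphi(p_\sigma)$. We set the
external momenta to zero in their lines, at the price of an error
$\preceq R/r$. Each of them becomes $e^{-i\varphi(p_\sigma)}$ times a number
built from $\lambda_0$, $\kappa$ and $\bar G$, hence independent of $\te,a,s$.

Take first the planar skeletons without $U$, including the bare vertex. Their
sum is a linear combination of the six exponentials $e^{-i\varphi(p_\sigma)}$
and is symmetric in the legs. So it equals $\hat\lambda_nV$, where
$\hat\lambda_n$ is the sum of the coefficients. On $X_4$ nothing else remains.

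On $X'$ there are two further types of skeleton. In the first, some chord has
$P_c=\pm(p_1+p_2)$, so it separates the legs $1,2$ from $3,4$. In the second,
splitting some vertex $U$ separates $1,2$ from $3,4$. The two half-lines
leading to each side are adjacent at that vertex, so the legs of each side are
consecutive after contraction of the tree. In both cases $1$ and $2$ are
adjacent in $\sigma$, and $\varphi(p_\sigma)=0$ on $X'$. These skeletons,
together with the bare $\kappa_nU$, add up to a constant $\hat\kappa_n$. Since
$U=1$ almost everywhere on $X'$, this proves (\ref{loc4}).

\subsection{Removing the cut-off}

Let $\La\le\La'\le2\La$, and write $\Delta f=f(\La')-f(\La)$. We call a
quantity \emph{negligible} if there are $K,\varepsilon>0$ such that the
integral of its modulus over $X_\pi\cap B_R$ is at most
$K(R/a)^K\La^{-\varepsilon}$ for all $R\ge1$. Logarithms of $\La$ can be
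absorbed by decreasing $\varepsilon$. In Appendix \ref{tad} we show that
\begin{equation}\label{dC}
\int_{|p|\le R}\Big(|\Delta C_\La|+a\,|\Delta(w_\La C_\La)|\Big)\lesssim R^5\La^{-1/2}.
\end{equation}
We will prove that for all $n$, $N$ and $\pi$,
\begin{equation}\label{ind}
\Delta F^{(N)}_n(\mu)\text{ is negligible, uniformly in }\mu\in\{0\}\cup[1,R].
\end{equation}
We use induction upwards in $n$ and, at fixed $n$, downwards in $N$. This is
possible because $F^{(N)}_n=0$ for $n=0$ and for $N>2n+2$. The induction is
carried out for the given theory and for the reference theory at the same
time.

\paragraph{The low lines} Let $\nu\ge R$. We write each line as
$C^\mu=C^\nu+(\chi_\nu-\chi_\mu)C_\La$ and sum over the connected components
formed by the lines $C^\nu$. This expresses $L^{(N)}(\mu)$ as the sum of all
connected amputated diagrams with vertices $L^{(N')}(\nu)$ and lines
$(\chi_\nu-\chi_\mu)C_\La$. Separating the diagram which has no lines, we get
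\begin{equation}\label{Y}
F^{(N)}_n(\mu)=F^{(N)}_n(\nu)+Y .
\end{equation}
A diagram in $Y$ has either several vertices, each of order less than $n$, or
one vertex of order $n$ with more than $N$ legs. In both cases the induction
hypothesis applies to all its vertices.

Along a chain of two-leg vertices, each $L^{(2)}$ can be paired with its own
factor $C_\La$. When the whole diagram is such a chain, we also use the factor
$C_\La$ in the definition of $F^{(2)}$. So every integrand in $Y$ is a product
of functions $F^{(N')}_{n'}(\nu)$, functions $C_\La$, and bounded factors
independent of $\La$. All momenta in it have modulus at most $2\nu$.

We compute $\Delta Y$ by changing one factor at a time, and bound the
unchanged factors by (\ref{apriori}). By Appendix \ref{exc}, integration over
the external momenta in $X_\pi$ and over the loop momenta bounds the changed
factor by a power of $\nu$ times its integral over some
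$X_{\pi'}\cap B_{2\nu}$. This integral is controlled by the induction
hypothesis, with $(\mu,R)$ replaced by $(\nu,2\nu)$, or by (\ref{dC}). Hence
there are $K_1,\varepsilon_1>0$, which we take common to both theories, such
that
\begin{equation}
\int_{X_\pi\cap B_R}|\Delta Y|\le K_1(\nu/a)^{K_1}\La^{-\varepsilon_1}.
\end{equation}
We now choose
\begin{equation}
\nu=\La^\delta,\qquad\delta=\min\big(\varepsilon_1/2K_1,\;1/8\big),
\end{equation}
and use this same $\nu$ for $\La$ and $\La'$. If $NR>\nu$, then (\ref{ind})
follows from (\ref{apriori}) alone, on multiplying that bound by
$NR\La^{-\delta}>1$. So we may assume $NR\le\nu$. Then $\Delta Y$ is
negligible, and by (\ref{err}) so is every $\E$.

\paragraph{The case $N\ge6$} Here (\ref{ind}) follows at once from (\ref{Y})
and (\ref{loc6}).

\paragraph{The case $N=4$} By (\ref{Y}) and (\ref{loc4}), in both theories,
\begin{equation}\label{d4}
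\Delta F^{(4)}_n(\mu)=\Delta\hat\lambda_n\,V+\Delta\hat\kappa_n\,U+\text{negligible}.
\end{equation}
Take the reference theory, $\mu=0$ and $R=1$. The conditions (\ref{rc4}) hold
for both $\La$ and $\La'$. The first one gives
$|\Delta\hat\lambda_n|\lesssim\La^{-\varepsilon}$, and the second then gives
$|\Delta\hat\kappa_n|\lesssim\La^{-\varepsilon}$. These two numbers are the
same in the given theory, and they do not depend on $\mu$ or $R$. So
(\ref{d4}) proves (\ref{ind}) in both theories.

\paragraph{The case $N=2$} By (\ref{dC}), $\Delta(w_\La C_\La)$ is negligible.
So is $(\Delta C_\La)(\beta_n+\zeta_np^2)$, because $\nu^2\le\La^{1/4}$. From
(\ref{Y}) and (\ref{loc2}) we obtain
\begin{equation}\label{d2}
\Delta F^{(2)}_n(\mu)=C_\La\big(\Delta\beta_n+\Delta\zeta_n\,p^2\big)+\text{negligible}.
\end{equation}
In the reference theory, the two conditions (\ref{rc2}) and the bound
(\ref{gram}) give $|\Delta\beta_n|+|\Delta\zeta_n|\lesssim\La^{-\varepsilon}$.
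In the given theory $\Delta\zeta_n$ is the same number, and the first
condition (\ref{rc2}) gives $|\Delta\beta_n|\lesssim a^{-K}\La^{-\varepsilon}$.
So (\ref{d2}) proves (\ref{ind}), and the induction is closed.

\subsection{The limit and its dependence on the coupling}

By (\ref{W}), (\ref{dC}), (\ref{apriori}) and (\ref{ind}) at $\mu=0$, the
difference $\Delta W^{(N)}_n$ is negligible on $X_N$. By section \ref{skel},
$W^{(N)}_n$ agrees almost everywhere on $X_N$ with the function computed from
the original rules (\ref{rules}). Summing over the cut-offs $2^j\La$ shows
that the limit exists and obeys (\ref{rate}). The right side of (\ref{rate})
is polynomial in $R$, so the convergence also holds for tempered
distributions.

From (\ref{W}) and (\ref{apriori}) we have the pointwise bound
\begin{equation}\label{sup}
|W^{(N)}_n(\La)|\preceq a^{-e(n)} .
\end{equation}
We apply $\|f\|_q\le\|f\|_1^{1/q}\|f\|_\infty^{1-1/q}$ to each dyadic step and
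sum. For suitable $K'$ and $\varepsilon'>0$, depending on $q$, this gives
\begin{equation}\label{Lq}
\big\|W^{(N)}_n(\La)-W^{(N)}_n(\infty)\big\|_{L^q(X_N\cap B_R)}\le K'(R/a)^{K'}\La^{-\varepsilon'} .
\end{equation}
This proves part 1 of the theorem.

Finally we choose $\La=2a^{-K'/\varepsilon'}$. The right side of (\ref{Lq}) is
then bounded independently of $a$, and in (\ref{sup}) we have
$\log2\La\lesssim\log(2/a)$. Hence
\begin{equation}
\big\|W^{(N)}_n(\infty)\big\|_{L^q(X_N\cap B_R)}\le K_{q,R}\,a^{-e(n)}\big(\log(2/a)\big)^K .
\end{equation}
For $s=1$ and $a=\lambda$, multiplication by $\lambda^n$ gives (\ref{small}).
The theorem is proved.

\section{Conclusions and remarks}

We have shown that the noncommutative $\Phi^4$ action needs no new term in
order to have finite correlation functions at all orders. It is enough to
resum the leading singularity of one diagram. This holds for every $\te\neq0$,
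including the case $\te_{0i}=0$, where the ordinary expansion meets infrared
divergences at two loops. The matrix $\te$ in the bare action is independent
of the cut-off. This confirms, for the resummed expansion, the conjecture of
\cite{MS} that it is not renormalized. In the model with a fixed
$1/|\te p|^2$ term, the coefficient of that term needs no counter-term either.

The lowest orders provide a check. From (\ref{bar}) we find
$\bar b_1=-\frac13\int\db k\,D$. The planar one loop diagrams give
$\hat\lambda_2=\lambda_2-\frac13\int\db k\,(D^\nu)^2$. Since
$|\Delta\hat\lambda_2|\lesssim\La^{-\varepsilon}$, it follows that
$\lambda_2=(24\pi^2)^{-1}\log\La+O(1)$. Up to sign conventions, the two
factors $\frac13$ are those found in \cite{MS}.

We should be clear about what has not been proved. The result holds order by
order. We make no claim about summability of the series, about
nonperturbative existence, or about unitarity. The mass is nonzero, and the
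constants are not uniform as $\te\to0$. Convergence is obtained in $L^q$ and
for distributions, rather than at each nonexceptional momentum. The power
divergences of $\delta m^2$ are independent of $\te$, but its logarithmic part
is allowed to depend on $\te$ and, after resummation, nonpolynomially on
$\lambda$. The massless theory, and reflection positivity of the limit for
$\te_{0i}=0$, are the natural next questions.

\appendix
\section{The resummed tadpole}\label{tad}

The average of $e^{ikx}$ over the directions of $k$ is
$2J_1(|k||x|)/(|k||x|)$. Hence
\begin{equation}
\int_{|k|\le M}\db k\;\frac{e^{ikx}}{k^2}=\frac{1-J_0(M|x|)}{4\pi^2x^2}.
\end{equation}
Writing $\chi$ as a superposition of sharp cut-offs, and regarding it as a
function of the radius, we get
\begin{equation}
w_\La(p)=\frac1{24\pi^2|\te p|^2}\int_1^2dt\,\big(-\chi'(t)\big)\big[1-J_0(t\La|\te p|)\big].
\end{equation}
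For a sharp cut-off this is the expression used in \cite{GP1}. The weight
$-\chi'$ is nonnegative and has integral $1$. The function $1-J_0(y)$ is
bounded above and below by positive multiples of $\min(y^2,1)$, and
$|J_0(y)|\lesssim y^{-1/2}$. This gives the first part of (\ref{w}), the limit
of $w_\La$, and, for $\La\le\La'\le2\La$,
\begin{equation}\label{dw}
|\Delta w_\La|\lesssim w_\La\,(\La|\te p|)^{-1/2}.
\end{equation}
The second part of (\ref{w}) follows from
$|\tau_\La-w_\La|\le\frac16\int\db k\,\chi_\La/(k^2\jp k^2)\lesssim\log2\La$.

For $|p|\le\La$ both cut-off functions equal $1$, and
\begin{equation}
\Delta C_\La=-a\,C_\La C_{\La'}\Delta w_\La,\qquad
\Delta(w_\La C_\La)=\jp p^2C_\La C_{\La'}\Delta w_\La .
\end{equation}
Now use $aw_\La C_\La\le1$, $\jp p^2C_{\La'}\le1$ and (\ref{dw}). The
integrand of (\ref{dC}) is $\lesssim(\La|\te p|)^{-1/2}$, and by (\ref{plane})
this proves (\ref{dC}) for $R\le\La$. For $R>\La$ it is enough to note that
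the integrand is bounded.

\section{Exceptional momenta in loop integrals}\label{exc}

Consider a connected diagram whose vertices all have even degree, with
external momenta in $X_\pi$. Join the external legs of each block of $\pi$ at
a new vertex. We obtain a closed diagram, again with even degrees. The
external and loop momenta together are linear coordinates on the space $Z$ of
all assignments of momenta which are conserved at each of its vertices.

Fix a vertex $v$ of the original diagram and remove it. Group its half-lines
according to the connected component of the remainder to which they lead. A
line from $v$ to itself counts as a component. Each group has even size,
because the degrees within a component add up to an even number. So the groups
form a partition $\pi'$ into blocks of even size.

Momentum conservation forces the momenta of each group to add up to zero.
Conversely, any momenta at $v$ with this property extend to an element of $Z$,
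by routing them along a spanning tree of each component. The restriction to
$v$ is therefore a linear map $M$ from $Z$ \emph{onto} $X_{\pi'}$. By Fubini's
theorem, for $f\ge0$ and $\nu\ge1$,
\begin{equation}
\int_{y\in Z,\ \text{all momenta}\ \le\,2\nu}f(My)\,dy\lesssim
\nu^{\dim Z}\int_{X_{\pi'}\cap B_{2\nu}}f .
\end{equation}
Every block of $\pi'$ has at least two elements, so the momentum of a single
line or leg also defines a map from $Z$ onto $\mathbb R^4$. The same
inequality therefore holds for functions of one such momentum. These are the
two facts used to estimate $\Delta Y$.

\end{document}
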